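\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\par\noindent\textit{Proof:} }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lp}{L_{parf}}
\newcommand{\ot}{\otimes^{\mathbb{L}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

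\begin{document}

\title{\textbf{Algebraization of saturated subcategories of analytic derived categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact complex analytic space. We prove that a thick dg-subcategory of perfect complexes on $X$ is saturated if and only if it is equivalent to an admissible subcategory of the derived category of a smooth projective variety. Such a subcategory also gives a lower bound for the algebraic dimension of its support. The algebraization theorem of To\"en and Vaqui\'e is the case of the whole category.
\end{abstract}

\tableofcontents

\section{Introduction}

The dg-category $\Lp(Y)$ of perfect complexes on a smooth and proper algebraic variety $Y$ is \emph{saturated}: it is the category of perfect modules over a smooth and proper dg-algebra. In analytic geometry this finiteness property fails. Bondal and Van den Bergh \cite{bv} showed that even its triangulated version fails for compact surfaces without curves, and Oguiso \cite{og} obtained a similar result in higher dimension. To\"en and Vaqui\'e \cite[Thm.~1.1]{tv} proved that for a compact complex manifold $X$ the dg-category $\Lp(X)$ is saturated exactly when $X$ is an algebraic space. The rigid analytic analogue is due to Montagnani (see \cite[Thm.~1.1]{mo}).

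These results concern the category as a whole. When $X$ is not algebraic, $\Lp(X)$ may still have many saturated subcategories. They come for instance from exceptional objects, from blow-ups along algebraic submanifolds, or from fibrations over projective varieties. The aim of this work is to extend the algebraization theorem to all saturated subcategories. We call a dg-category \emph{algebraizable} if it is quasi-equivalent to an admissible subcategory of $\Lp(Y)$ with $Y$ smooth and projective. These are the geometric noncommutative schemes of Orlov \cite{or}, who asked whether every saturated dg-category is of this form.

We write $[T]$ for the homotopy category of $T$, $k(x)$ for the skyscraper sheaf at $x$, and $a(Z)$ for the algebraic dimension of $Z$. Our main result is as follows.

\begin{thm}\label{ti}
Let $X$ be a complex analytic space, and let $T$ be a thick dg-subcategory of perfect complexes with compact support on $X$. The following conditions are equivalent.
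\begin{enumerate}
\item The dg-category $T$ is algebraizable.
\item The dg-category $T$ is saturated.
\item The triangulated category $[T]$ has a strong generator.
\item The triangulated category $[T]$ has a classical generator and is saturated in the sense of \cite{bv}.
\end{enumerate}
Suppose that they hold, and let $\pi$ be the right adjoint of the inclusion of $[T]$ in the bounded coherent derived category of $X$. Then for every irreducible closed analytic subset $Z$ of the support of $T$ and every $x\in Z$ we have
\begin{equation}\label{ineq}
a(Z)\ \geq\ \dim Z-\dim_x\bigl(Z\cap \Supp \pi(k(x))\bigr).
\end{equation}
\end{thm}

The space $X$ may be singular or non-reduced, and no K\"ahler hypothesis is made. If $X$ is a connected compact manifold and $T=\Lp(X)$, then $\pi(k(x))=k(x)$ and (\ref{ineq}) says that $X$ is Moishezon. This is the hard direction of the theorem of To\"en and Vaqui\'e. In fact it suffices that $T$ contain one skyscraper sheaf (Cor.~\ref{cpoint}). The proof also shows which projective varieties are needed: $T$ embeds in a gluing of varieties built from the fields of meromorphic functions of the compact subvarieties of $X$ (Thm.~\ref{tmain}).

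Saturation cannot be weakened to finite generation. On a Hopf surface there is a subcategory with a classical generator which embeds in no saturated dg-category (Prop.~\ref{phopf}). We do not decide whether the generator can be omitted from condition (4).

The heart of the theorem is that (2) implies (1) and (\ref{ineq}). The proof in \cite{tv} embeds $X$ in a moduli space of simple objects. This is not available here, as $T$ need not contain any $k(x)$, and we use a d\'evissage instead. The kernel of $\pi$ is built from finitely many external products. We show that, over the generic point of a subvariety $Z$, such a kernel is filtered by sheaves which come, up to a twist, from the algebraic reduction of $Z$ (Prop.~\ref{pstruct}). This gives (\ref{ineq}). Each graded piece factors through a model of a Severi--Brauer variety (Prop.~\ref{psb}). By induction on $\dim Z$, the class of the identity of $T$ is then a combination of classes of functors which factor through projective varieties (Prop.~\ref{pclass}). A formal argument turns this relation into an embedding (Prop.~\ref{pcrit}).

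That last argument follows an idea of Efimov \cite{ef2}, who treated functors factoring through a point, and it rests on Orlov's gluing theorem. We claim no novelty for it. Finite length categories of analytic sheaves already appear in \cite{bv,og}, and the functors $\phi$ and $\psi$ of \S 5 are modelled on those of \cite[\S 5.1]{tv}.

\medskip

Sections 2 and 3 contain the preliminaries on dg-categories and on analytic spaces, and the reader may start with \S 4. That section describes kernels over the generic point of a compact manifold. Section 5 proves the main theorem, except for the implication $(4)\Rightarrow(2)$.

This implication is the subject of Appendix A. Appendix B contains the example on a Hopf surface.

\section{Reminders on the gluing of dg-categories}

In this section we recall Orlov's theorem and deduce from it a criterion for a saturated dg-category to be algebraizable. No analytic geometry is involved.

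\subsection{Saturated dg-categories and their gluings}

Our dg-categories are $\C$-linear, essentially small, pretriangulated and idempotent complete. A \emph{functor} is a morphism in the homotopy category of dg-categories, and $\Fun(T,T')$ is the derived internal Hom of \cite{to}.

A dg-algebra $B$ is \emph{proper} if $H^*(B)$ is finite dimensional, and \emph{smooth} if $B$ is a perfect bimodule. We write $\Lp(B)$ for the dg-category of perfect right dg-modules. Over a smooth and proper dg-algebra, a dg-module is perfect if and only if its total cohomology is finite dimensional \cite[Lem.~2.8]{tova}. This has two standard consequences for a saturated dg-category $T\simeq\Lp(B)$. First, every functor from $T$ to a proper dg-category has both adjoints. Second, $[\Fun(T,T)]$ is the category of perfect bimodules, where $P$ acts by $M\mapsto M\ot_BP$.

Admissible subcategories of $\Lp(Y)$, for $Y$ smooth and projective, are saturated \cite{or}. Hence $T$ is algebraizable if and only if it is saturated and has a fully faithful functor to some such $\Lp(Y)$.

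Let $C_1$ and $C_2$ be dg-categories, and let $M(x_1,x_2)$ be a bimodule, contravariant in $x_1\in C_1$ and covariant in $x_2\in C_2$. The objects of the \emph{gluing} $C_1\times_MC_2$ are the triples $(x_1,x_2,\mu)$ with $\mu\in M(x_1,x_2)$ closed of degree $0$. The complex of morphisms from $(x_1,x_2,\mu)$ to $(y_1,y_2,\nu)$ is the homotopy fibre of
$$\delta:C_1(x_1,y_1)\oplus C_2(x_2,y_2)\longrightarrow M(x_1,y_2),\qquad \delta(f_1,f_2)=f_2\mu-\nu f_1 .$$
The gluing has a semiorthogonal decomposition with components $C_1$ and $C_2$ (see \cite[\S 4]{kl}). We call $M$ \emph{finite} if all its values have finite dimensional total cohomology.

\begin{thm}[Orlov, {\cite[Thm.~4.15]{or}}]\label{torlov}
The gluing of two algebraizable dg-categories along a finite bimodule is algebraizable.
\end{thm}

Let $\W$ be a class of smooth projective varieties containing the point. We denote by $Gl(\W)$ the smallest class of dg-categories which contains $\Lp(W)$ for all $W\in\W$ and is stable under quasi-equivalences and gluings along finite bimodules. Its members are algebraizable, and they have semiorthogonal decompositions with components $\Lp(W)$, $W\in\W$.

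\subsection{A criterion in the Grothendieck group}

\begin{prop}\label{pcrit}
Let $T$ be saturated. Suppose that the class of the identity in $K_0(\Fun(T,T))$ is an integral combination of classes of functors which factor through some $\Lp(W)$, $W\in\W$. Then $T$ embeds fully faithfully in a member of $Gl(\W)$.
\end{prop}

\begin{pf}
We first show that $T$ is a retract of a member of $Gl(\W)$. Let $\mathcal I\subset[\Fun(T,T)]$ be the strictly full subcategory of functors which factor through a member of $Gl(\W)$. It is stable under shifts.

Let $u:\Psi_1\Phi_1\to\Psi_2\Phi_2$ be a morphism in $\mathcal I$, with $\Phi_i:T\to C_i$ and $\Psi_i:C_i\to T$. Let $Mor(T)$ be the dg-category of morphisms in $T$. The homotopy fibre product
$$C_{12}=(C_1\times C_2)\times^h_{T\times T}Mor(T)$$
is the gluing of $C_1$ and $C_2$ along the finite bimodule $T(\Psi_1-,\Psi_2-)$. The triple $(\Phi_1,\Phi_2,u)$ defines a functor $T\to C_{12}$. Its composite with the projection to $Mor(T)$ and the cone functor $Mor(T)\to T$ is a cone of $u$. So $\mathcal I$ is a triangulated subcategory.

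The bimodule $B\otimes B$ lies in $\mathcal I$, because its functor factors through $\Lp(\C)$. Hence every object of $[\Fun(T,T)]$ is a summand of an object of $\mathcal I$. By Thomason's theorem \cite[Thm.~2.1]{th}, an object belongs to such a dense subcategory as soon as its class lies in the image of $K_0(\mathcal I)$. Therefore there are $C\in Gl(\W)$ and functors $\Phi:T\to C$ and $\Psi:C\to T$ with $\Psi\Phi\simeq id$.

We now turn this retraction into an embedding. In the model structure of \cite{ta} every dg-category is fibrant. We may assume that $T$ is cofibrant and that $\Psi$ is a fibration, so that it is surjective on complexes of morphisms. Lifting the homotopy, we may also assume that $\Phi$ is a dg-functor with $\Psi\Phi=id$ strictly. For $x,y\in C$ set
$$M(x,y)=\{(f,g)\in C(x,y)\oplus C(x,\Phi\Psi y)\ :\ \Psi f=\Psi g\}.$$
This is a bimodule for the action $v\cdot(f,g)\cdot w=(vfw,\Phi\Psi(v)gw)$. It is finite, being the kernel of a surjection onto $T(\Psi x,\Psi y)$. Define a dg-functor $\Theta:T\to C\times_MC$ by
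$$\Theta(a)=(\Phi a,\Phi a,(id,id)),\qquad \Theta(h)=(\Phi h,\Phi h,0).$$
For the objects $\Theta(a)$ and $\Theta(b)$ we have
$$\delta(f_1,f_2)=(f_2-f_1,\ \Phi\Psi f_2-f_1).$$
This map is surjective, since $(f,g)=\delta(-g,f-g)$ whenever $\Psi f=\Psi g$. Its kernel consists of the pairs $(\Phi h,\Phi h)$ with $h\in T(a,b)$. Thus $\Theta$ is fully faithful.
\end{pf}

\section{Derived categories of analytic spaces}

Analytic spaces are Hausdorff, finite dimensional and countable at infinity. For such a space $X$ we denote by $\Coh(X)$ the category of coherent sheaves \emph{with compact support}. We denote by $D^b(X)$ the derived category of complexes of $\Oo_X$-modules with bounded cohomology in $\Coh(X)$, and by $\Lp(X)$ the dg-category of those which are perfect. We use freely Grauert's coherence theorem, Remmert's proper mapping theorem, the Nullstellensatz and the fact that $\Coh(X)$ is noetherian \cite{gr}, as well as GAGA and resolution of singularities. Pull-backs along projections are often omitted from the notation.

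The following lemma is standard (compare \cite[\S 3]{tv}).

\begin{lem}\label{lbc}
Let $f:X'\to Z$ be a flat morphism. Let $E$ be a bounded above complex with coherent cohomology on $X'$, supported on a closed analytic subset which is proper over $Z$.
\begin{enumerate}
\item For every bounded above complex $N$ with coherent cohomology on $Z$, we have $\R f_*(E)\ot N\simeq\R f_*(E\ot f^*N)$.
\item The formation of $\R f_*(E)$ commutes with derived base change along any morphism $Z'\to Z$.
\end{enumerate}
\end{lem}

\begin{pf}
Assertion (1) is clear if $N$ is perfect. Near a given point, $N$ receives a map from a perfect complex whose cone lies in arbitrarily negative degrees. Since $\R f_*$ has finite cohomological dimension on sheaves with the given support, (1) follows. Taking $N=k(z)$ gives (2) when $Z'$ is a point. In general the base change map is a morphism of bounded above complexes with coherent cohomology. By the case of a point it is an isomorphism on all derived fibres, so it is an isomorphism by Nakayama's lemma.
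\end{pf}

In particular we have the K\"unneth formula $\R pr_{Z*}(F\boxtimes N)\simeq\R\Gamma(X,F)\otimes N$ for $F\in D^b(X)$ and $N\in D^b(Z)$.

\begin{df}
An object of $D^b(X\times Z)$ is a \emph{finite kernel} if it lies in the thick subcategory generated by the objects $F\boxtimes N$, with $F\in D^b(X)$ and $N\in D^b(Z)$.
\end{df}

Finally, let $W$ be a compact manifold, $F\in D^b(X\times W)$ and $Q\in D^b(W\times Z)$. If one of $F$ and $Q$ is perfect, their \emph{convolution} is
$$F*Q=\R pr_{X\times Z\,*}(F\ot Q)\in D^b(X\times Z).$$
This applies when $X$ is a point, and also when $Z$ is a manifold.

\section{Finite kernels and algebraic reduction}

In this section $X$ is any analytic space and $Z$ is a connected compact manifold. We describe the finite kernels on $X\times Z$ \emph{generically}, that is, over the complement of a proper closed analytic subset of $Z$. We write $\mathcal M_Z$ for the sheaf of meromorphic functions and $K(Z)$ for its field of global sections.

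\subsection{Coherent sheaves over the generic point}

\begin{df}
A sheaf $E\in\Coh(X\times Z)$ is \emph{negligible} if its support does not map onto $Z$. The quotient of $\Coh(X\times Z)$ by the Serre subcategory of negligible sheaves is denoted by $\Coh(X\times Z)_\eta$. When $X$ is a point we write $\Coh(Z)_\eta$.
\end{df}

This quotient is also the localization at the morphisms which are generically isomorphisms. Any functor which respects such morphisms therefore passes to the quotient.

\begin{lem}\label{lhom}
For $E,E'\in\Coh(X\times Z)$ we have
$$\Hom_{\Coh(X\times Z)_\eta}(E,E')=\Gamma\bigl(Z,\ pr_{Z*}\sHom(E,E')\otimes\mathcal M_Z\bigr).$$
\end{lem}

\begin{pf}
Neither side changes if we divide $E'$ by its largest negligible subsheaf, so we assume that this subsheaf is zero. Then the coherent sheaf $H=pr_{Z*}\sHom(E,E')$ is torsion free. A negligible quotient of $E$ is killed by a nonzero coherent ideal $I\subset\Oo_Z$, and the kernel of $pr_Z^*I\otimes E\to IE$ is negligible. The left hand side is therefore
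$$\varinjlim_I\Hom(IE,E')=\varinjlim_I\Hom(pr_Z^*I\otimes E,E')=\varinjlim_I\Hom(I,H).$$
This is the space of meromorphic sections of $H$, since every such section has a nonzero coherent ideal of denominators.
\end{pf}

In particular $\Coh(X\times Z)_\eta$ is a $K(Z)$-linear abelian category.

On $\Coh(Z)_\eta$ the generic rank is additive, and it is positive on nonzero objects. So every object has finite length, and $\Oo_Z$ is simple with endomorphism field $K(Z)$. By Schur's lemma the evaluation map
\begin{equation}\label{eval}
\Hom(\Oo_Z,H)\otimes_{K(Z)}\Oo_Z\longrightarrow H
\end{equation}
is a monomorphism for every $H\in\Coh(Z)_\eta$. Taking $H=\sHom(S,S')$, we see that $\Hom(S,S')$ is finite dimensional over $K(Z)$ for all $S,S'\in\Coh(Z)_\eta$.

\subsection{Description of finite kernels}

From now on we assume that $Z$ has a \emph{holomorphic algebraic reduction}. This is a surjective morphism $p:Z\to V$ onto a smooth projective variety which identifies $K(V)$ with $K(Z)$. Every reduced irreducible compact analytic space has a smooth modification with this property \cite[\S 3]{ue}. We set $K=K(V)=K(Z)$, and we have $a(Z)=\dim V$.

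For $F\in\Coh(X\times V)$ and $S\in\Coh(Z)$ put
$$F\boxtimes_KS=(id\times p)^*F\otimes pr_Z^*S .$$
Generically $p$ is a submersion and any given coherent sheaf on $Z$ is locally free. So this defines a $K$-bilinear functor
$$\Coh(X\times V)_\eta\times\Coh(Z)_\eta\longrightarrow\Coh(X\times Z)_\eta$$
which is exact in each variable. In the rest of this subsection, morphisms are taken in these three categories.

\begin{lem}\label{lkun}
The natural map
$$\Hom(F,F')\otimes_K\Hom(S,S')\longrightarrow\Hom(F\boxtimes_KS,F'\boxtimes_KS')$$
is bijective.
\end{lem}

\begin{pf}
Let $H=pr_{V*}\sHom(F,F')$. By Lemma \ref{lbc}, the morphism
$$p^*H\otimes\sHom(S,S')\longrightarrow pr_{Z*}\sHom(F\boxtimes_KS,F'\boxtimes_KS')$$
is an isomorphism wherever $p$ is a submersion and $S,S'$ are locally free. Since $V$ is projective, $H$ is isomorphic to some $\Oo_V^r$ in $\Coh(V)_\eta$. It remains to take meromorphic sections and apply Lemma \ref{lhom}.
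\end{pf}

Let $D$ be a finite dimensional division algebra over $K$, not necessarily central. Let $F$ be a right $D$-module in the $K$-linear category $\Coh(X\times V)_\eta$, and let $S$ be a left $D$-module in $\Coh(Z)_\eta$. We denote by $F\boxtimes_DS$ the quotient of $F\boxtimes_KS$ by the images of the endomorphisms $d\boxtimes1-1\boxtimes d$, $d\in D$. As $D$ is separable over $K$, this is the direct summand cut out by a fixed idempotent $e\in D^{op}\otimes_KD$. In particular it is exact in $F$ and in $S$.

\begin{df}
An object of $\Coh(X\times Z)_\eta$ is \emph{elementary} if it is isomorphic to $F\boxtimes_DS$, where $S\in\Coh(Z)_\eta$ is simple, $D=\End(S)$, and $F$ is a right $D$-module in $\Coh(X\times V)_\eta$.
\end{df}

Let $\mathcal S$ be the full subcategory of finite direct sums of elementary objects. Let $\mathcal F$ be the full subcategory of objects which have a finite filtration with elementary quotients. The next lemma is a variant of Ringel's simplification argument \cite{ri}.

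\begin{lem}\label{lwide}
The subcategory $\mathcal F$ is stable under kernels, cokernels and extensions.
\end{lem}

\begin{pf}
Take two elementary objects $F\boxtimes_DS$ and $F'\boxtimes_{D'}S'$. Lemma \ref{lkun} gives
$$\Hom(F\boxtimes_KS,F'\boxtimes_{D'}S')=\Hom(F,F')\otimes_{D'}\Hom(S,S').$$
This is zero if $S\not\simeq S'$. If $S=S'$ it is $\Hom(F,F')$, and the morphisms which factor through $F\boxtimes_DS$ correspond to the $D$-linear maps. So the exact functors $-\boxtimes_DS$ are fully faithful, and there are no nonzero morphisms between their images for non-isomorphic $S$. It follows that $\mathcal S$ is stable under kernels and cokernels.

Stability of $\mathcal F$ under extensions is clear. Let $u:A\to M$ be a morphism with $A\in\mathcal S$ and $M\in\mathcal F$. We show that $\ker u\in\mathcal S$ and $\coker u\in\mathcal F$, by induction on the length of a filtration of $M$. Write $0\to M_1\to M\to A_2\to0$ with $A_2$ elementary and $M_1$ shorter, and let $A_1=\ker(A\to A_2)\in\mathcal S$. Then $\ker u=\ker(A_1\to M_1)$, and $\coker u$ is an extension of $\coker(A\to A_2)$ by $\coker(A_1\to M_1)$. This proves the claim.

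Now let $u:M'\to M$ be any morphism in $\mathcal F$. We argue by induction on the length of a filtration of $M'$. Let $A\subset M'$ be its first step. By the previous case, $\bar u:M'/A\to M/u(A)$ is a morphism in $\mathcal F$. We have $\coker u=\coker\bar u$, and $\ker u$ is an extension of $\ker\bar u$ by $\ker(u|_A)$. Both lie in $\mathcal F$.
\end{pf}

\begin{prop}\label{pstruct}
Let $E\in D^b(X\times Z)$ be a finite kernel. Then each cohomology sheaf of $E$ has, in $\Coh(X\times Z)_\eta$, a finite filtration with elementary quotients.
\end{prop}

\begin{pf}
By Lemma \ref{lwide}, the complexes whose cohomology sheaves lie in $\mathcal F$ form a thick subcategory. It therefore suffices to treat $F_0\boxtimes N$, where $F_0$ and $N$ are sheaves. Generically this is the sheaf $F\boxtimes_KN$, where $F$ is the pull-back of $F_0$ to $X\times V$. A composition series of $N$ filters it by objects $F\boxtimes_KS$ with $S$ simple. These are elementary, since $F\boxtimes_KS=(F\otimes_KD)\boxtimes_DS$.
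\end{pf}

\begin{cor}\label{csupp}
If $E\in D^b(X\times Z)$ is a finite kernel, there is a closed analytic subset $\Sigma\subset X\times V$ such that generically $\Supp E=(id\times p)^{-1}(\Sigma)$.
\end{cor}

\begin{pf}
By Proposition \ref{pstruct} it suffices to show that an elementary object $F\boxtimes_DS$ has generically the same support as $(id\times p)^*F$. One inclusion is clear. For the other, (\ref{eval}) gives a monomorphism of left $D$-modules $D\otimes_K\Oo_Z\to S\otimes S^\vee$. Applying $F\boxtimes_D-$ we obtain a monomorphism $(id\times p)^*F\to(F\boxtimes_DS)\otimes S^\vee$.
\end{pf}

\subsection{Algebraization of elementary objects}

\begin{df}
Let $Z_0$ be a reduced irreducible compact analytic space. A smooth projective variety is \emph{attached to} $Z_0$ if its function field is that of the Severi--Brauer variety of a finite dimensional division algebra over $K(Z_0)$. The Severi--Brauer variety is taken over the centre of the algebra.
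\end{df}

This notion depends only on the bimeromorphic class of $Z_0$.

\begin{prop}\label{psb}
Let $F\boxtimes_DS$ be elementary. There are a variety $W$ attached to $Z$ and sheaves $F'\in\Coh(X\times W)$ and $Q\in\Coh(W\times Z)$ such that, in $\Coh(X\times Z)_\eta$,
$$\mathcal H^0(F'*Q)\simeq F\boxtimes_DS,\qquad \mathcal H^i(F'*Q)=0\quad(i\neq0).$$
\end{prop}

\begin{pf}
By \cite[\S 8.4]{qu}, the Severi--Brauer variety $W_K$ of $D$ (or of $D^{op}$, depending on conventions) carries a vector bundle $\U$ with $\End(\U)=D$ and $\Ext^{>0}(\U,\U)=0$. The centre of $D$ is finite over $K$, so $W_K$ is smooth and projective over $K$. Choose a smooth projective variety $W$ with a morphism $q:W\to V$ whose generic fibre is $W_K$, and extend $\U$ to a coherent sheaf on $W$. In $\Coh(V)_\eta$ the higher direct images of $\U\otimes\U^\vee$ vanish, and there is an isomorphism of $D$-bimodules
\begin{equation}\label{quillen}
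q_*(\U\otimes\U^\vee)\simeq D\otimes_K\Oo_V .
\end{equation}

Let $\Gamma=W\times_VZ\subset W\times Z$. Let $\mathcal A_1$ be the quotient of $\Coh(X\times W)$ by the sheaves whose support does not map onto $V$. Let $\mathcal A_2$ be the quotient of $\Coh(\Gamma)$ by the sheaves whose support does not map onto $Z$. The convolution of a sheaf on $X\times W$ with a sheaf on $\Gamma$ is generically zero if either sheaf vanishes in its quotient category. We thus get biadditive functors
$$\mathcal H^i(-*-):\mathcal A_1\times\mathcal A_2\longrightarrow\Coh(X\times Z)_\eta .$$
Consider the objects
$$F_1=(id\times q)^*F\otimes\U\in\mathcal A_1,\qquad Q_1=(\U^\vee\boxtimes S)|_\Gamma\in\mathcal A_2 .$$
Each of them carries an action of $D^{op}\otimes_KD$.

Choose a dense Zariski open subset $Z^\circ\subset Z$ on which $p$ is a submersion and $S$ is locally free, and such that $q$ is smooth and $\U$ is locally free over $p(Z^\circ)$. Over $Z^\circ$ the projection $\Gamma\to W$ is flat. So there $F_1\ot Q_1$ is a sheaf on $X\times\Gamma$, namely the tensor product of the pull-backs of $F\boxtimes_KS$ and of $\U\otimes\U^\vee$. By Lemma \ref{lbc} and (\ref{quillen}), we have $\mathcal H^i(F_1*Q_1)=0$ in $\Coh(X\times Z)_\eta$ for $i\neq0$, and
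$$\mathcal H^0(F_1*Q_1)\simeq F\boxtimes_K(D\otimes_KS).$$
This isomorphism is natural, so it respects the four actions of $D$.

Let $F'$ and $Q$ be sheaves representing the images of the idempotent $e$ on $F_1$ and on $Q_1$. Then $\mathcal H^i(F'*Q)$ is the corresponding summand of $\mathcal H^i(F_1*Q_1)$. For $i=0$ this summand is $F\boxtimes_D(D\otimes_DS)=F\boxtimes_DS$.
\end{pf}

\section{The characterization theorem}

We can now prove the main result, in a more precise form. For a nonempty analytic space $X$, let $\W(X)$ be the class of smooth projective varieties attached to the irreducible compact analytic subsets of $X$. It contains the point.

\begin{thm}\label{tmain}
Let $T\subset\Lp(X)$ be a saturated full dg-subcategory. Then $T$ is quasi-equivalent to an admissible subcategory of a member of $Gl(\W(X))$, and the inequality (\ref{ineq}) holds.
\end{thm}

Together with Theorem \ref{torlov}, this gives the implication $(2)\Rightarrow(1)$ and the last assertion of Theorem \ref{ti}. The implication $(1)\Rightarrow(2)$ was recalled in \S 2.1. The implication $(2)\Rightarrow(3)$ is shown in the proof of \cite[Prop.~A.2]{tv}. The implication $(3)\Rightarrow(4)$ is \cite[Thm.~1.3]{bv}, which states that an Ext-finite, idempotent complete triangulated category with a strong generator is saturated. Finally, $(4)\Rightarrow(2)$ is Proposition \ref{psmooth}.

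\medskip

For the proof of Theorem \ref{tmain} we fix a classical generator $G$ of $T$. The dg-algebra $B=\R\End(G)$ is smooth and proper, and $M\mapsto M\ot_BG$ identifies $\Lp(B)$ with $T$. The support of $T$ is that of $G$. The algebra $B$ acts on $G$ on the left and on its dual $G^\vee$ on the right, and $\R\Gamma(X,G\ot G^\vee)\simeq B$ as bimodules.

\subsection{Algebraization of the class of $G$}

For an analytic space $Z$, let $D^b(Z,B)$ be the derived category of sheaves of left $B\otimes\Oo_Z$-dg-modules whose underlying complex lies in $D^b(Z)$. Thus $G\in D^b(X,B)$. We define
$$\phi_Z:D^b(X\times Z)\to D^b(Z,B),\qquad \phi_Z(E)=\R pr_{Z*}(G\ot E),$$
$$\psi_Z:D^b(Z,B)\to D^b(X\times Z),\qquad \psi_Z(N)=G^\vee\boxtimes_B^{\mathbb L}N .$$

\begin{lem}\label{lpsi}
For $N\in D^b(Z,B)$ the complex $\psi_Z(N)$ is a finite kernel, and $N\simeq\phi_Z\psi_Z(N)$.
\end{lem}

\begin{pf}
Since $B$ is smooth, $N$ lies in the thick subcategory generated by the free module $B\otimes N$. We have $\psi_Z(B\otimes N)=G^\vee\boxtimes N$, which gives the first assertion. The natural map
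$$N\simeq\R\Gamma(X,G\ot G^\vee)\ot_BN\longrightarrow\phi_Z\psi_Z(N)$$
is an isomorphism for free modules by the K\"unneth formula. Hence it is an isomorphism for all $N$.
\end{pf}

If $W$ is a compact manifold, $N\in D^b(W,B)$ and $Q\in D^b(W\times Z)$, then $N*Q$ is an object of $D^b(Z,B)$. Let $f:Z\to X$ be a morphism from a compact manifold, $E\in D^b(X\times Z)$ and $F\in D^b(X\times W)$. The projection formula and Lemma \ref{lbc} give $B$-linear isomorphisms
\begin{equation}\label{compat}
\begin{gathered}
\R f_*\phi_Z(E)\simeq\phi_X\R(id\times f)_*E,\qquad \phi_Z(F*Q)\simeq\phi_W(F)*Q,\\
\R f_*(N*Q)\simeq N*\R(id\times f)_*Q .
\end{gathered}
\end{equation}

\begin{prop}\label{pclass}
The group $K_0(D^b(X,B))$ is generated by the classes $[N*Q]$, with $W\in\W(X)$, $N\in D^b(W,B)$ and $Q\in D^b(W\times X)$.
\end{prop}

\begin{pf}
Let $A$ be the subgroup generated by these classes. Let $A_d\subset K_0(D^b(X\times X))$ be the subgroup generated by the sheaves supported on some $X\times Z_0$, where $Z_0\subset X$ is a compact analytic subset of dimension at most $d$. By Lemma \ref{lpsi} the map $\phi_X$ is surjective on Grothendieck groups. It therefore suffices to prove that $\phi_X(A_d)\subset A$. We do so by induction on $d$, starting from $A_{-1}=0$.

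Let $E_0$ be a sheaf supported on $X\times Z_0$, with $Z_0$ reduced of dimension at most $d$. Filtering by the powers of the ideal of $Z_0$, we may assume that $E_0$ is an $\Oo_{X\times Z_0}$-module. For each irreducible component of $Z_0$ choose a smooth modification with a holomorphic algebraic reduction, and let $f$ be the map from their disjoint union to $Z_0$. The morphism
$$E_0\longrightarrow\R(id\times f)_*(id\times f)^*E_0,$$
in which the pull-back is not derived, is an isomorphism over the complement of an analytic subset of $Z_0$ of dimension less than $d$. So, modulo $A_{d-1}$, we only have to consider the classes of objects $\R(id\times f)_*E$, where $f:Z\to X$ is one of the chosen modifications and $E\in\Coh(X\times Z)$.

Put $E'=\psi_Z\phi_Z(E)$. By Lemma \ref{lpsi} it is a finite kernel, and $\phi_Z(E')\simeq\phi_Z(E)$. By Propositions \ref{pstruct} and \ref{psb} and the localization sequence for $K_0$, we can write
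$$[E']=\sum_i\pm[F_i*Q_i]+\xi\qquad\text{in }K_0(D^b(X\times Z)).$$
Here the $i$-th convolution is taken over a variety $W_i$ attached to $Z$, so $W_i\in\W(X)$, and $\xi$ is a combination of classes of negligible sheaves. Using (\ref{compat}) we find
\begin{align*}
\phi_X[\R(id\times f)_*E]&=[\R f_*\phi_Z(E')]\\
&=\sum_i\pm[\phi_{W_i}(F_i)*\R(id\times f)_*Q_i]+\phi_X\bigl(\R(id\times f)_*\xi\bigr).
\end{align*}
The sum over $i$ lies in $A$. Proper closed analytic subsets of $Z$ have dimension less than $d$, so $\R(id\times f)_*\xi\in A_{d-1}$. The last term therefore lies in $A$ by induction.
\end{pf}

\subsection{Embedding of $T$}

Consider the exact functor $\R\Gamma(X,-\ot G^\vee)$ on $D^b(X,B)$. Its values are bimodules with finite dimensional cohomology, that is, objects of $[\Fun(T,T)]$. It sends $G$ to the identity of $T$. It sends $N*Q$ to
$$\R\Gamma(W,N\ot N'),\qquad\text{where } N'=\R pr_{W*}(Q\ot G^\vee).$$
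The endofunctor defined by this bimodule is the composite of
$$\Lp(B)\to\Lp(W),\quad M\mapsto M\ot_BN,$$
with
$$\Lp(W)\to\Lp(B),\quad F\mapsto\R\Gamma(W,F\ot N').$$
By GAGA, $\Lp(W)$ is the category of algebraic perfect complexes on $W$. Proposition \ref{pclass}, applied to $[G]$, thus shows that $T$ satisfies the hypothesis of Proposition \ref{pcrit} with $\W=\W(X)$. So $T$ embeds fully faithfully in a member of $Gl(\W(X))$. The image is admissible because $T$ is saturated. This proves the first assertion of Theorem \ref{tmain}.

\begin{cor}
Let $T\subset\Lp(X)$ be saturated. Suppose that $a(Z)\leq1$ for all irreducible compact analytic subsets $Z\subset X$, as is the case for a non-algebraic connected compact surface. Then $T$ is admissible in a gluing of derived categories of points and of smooth projective curves. If $a(Z)=0$ for all such $Z$, then $T$ is admissible in a proper dg-category with a full exceptional collection.
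\end{cor}

\begin{pf}
By Tsen's theorem the division algebras involved are commutative. So a variety attached to $Z$ has dimension $a(Z)$.
\end{pf}

\subsection{Algebraic dimension of the support}

It remains to prove (\ref{ineq}). For $F\in D^b(X)$ the $B$-module $\R\Hom(G,F)$ has finite dimensional cohomology, so it is perfect. The right adjoint $\pi$ therefore exists, and $\pi(F)=\R\Hom(G,F)\ot_BG$.

The complex $P=\psi_X(G)$ lies in the thick subcategory generated by $G^\vee\boxtimes G$, and its derived restriction to $\{x\}\times X$ is $\pi(k(x))$. Put $\Sigma_x=\Supp\pi(k(x))$. By Nakayama's lemma, $\Sigma_x$ is the fibre of $\Supp P$ over $x$. If $x\in\Supp G$, then $\R\Hom(G,k(x))\neq0$ and so $\pi(k(x))\neq0$. The counit $\pi(k(x))\to k(x)$ is then nonzero, since it is adjoint to the identity. Hence
\begin{equation}\label{diag}
x\in\Sigma_x\qquad\text{for all }x\in\Supp G .
\end{equation}

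Let $Z\subset\Supp G$ be an irreducible closed analytic subset. Choose a smooth modification $f:\widetilde Z\to Z$ with a holomorphic algebraic reduction $p:\widetilde Z\to V$. The derived pull-back of $P$ by
$$X\times\widetilde Z\longrightarrow X\times X,\qquad(x',z)\mapsto(f(z),x'),$$
is a finite kernel, and the fibre of its support over $z$ is $\Sigma_{f(z)}$. By Corollary \ref{csupp} there is a dense Zariski open subset $Z^\circ\subset\widetilde Z$ on which $\Sigma_{f(z)}$ depends only on $p(z)$. We may assume that $f$ is an open immersion and $p$ is a submersion on $Z^\circ$.

If $z,z'\in Z^\circ$ have the same image in $V$, then $f(z')\in\Sigma_{f(z')}=\Sigma_{f(z)}$ by (\ref{diag}). So $\Sigma_{f(z)}$ contains the image of the fibre of $p|_{Z^\circ}$ through $z$. This gives
$$\dim_x(Z\cap\Sigma_x)\geq\dim Z-a(Z)$$
for all $x$ in the dense subset $f(Z^\circ)$ of $Z$. The left hand side is the local dimension at $(x,x)$ of the fibre of the first projection $\Supp P\cap(Z\times Z)\to Z$. This dimension is upper semicontinuous, so the inequality holds for all $x\in Z$. This completes the proof of Theorem \ref{tmain}. \hfill$\Box$

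\begin{cor}\label{cpoint}
Let $X$ be a connected complex manifold. If one skyscraper sheaf $k(x)$ lies in a saturated full dg-subcategory $T\subset\Lp(X)$, then $X$ is the analytification of a proper algebraic space.
\end{cor}

\begin{pf}
The complex $\R pr_{1*}P$ is perfect, so the Euler characteristic $\chi(X,\pi(k(y)))$ does not depend on $y$. It equals $1$ for $y=x$. Hence $\pi(k(y))\neq0$ for all $y$, and $X=\Supp G$ is compact. Since $\Sigma_x=\{x\}$, the inequality (\ref{ineq}) gives $a(X)=\dim X$. So $X$ is Moishezon, and it is an algebraic space by \cite{ar}.
\end{pf}

\begin{rmk}
\emph{Suppose that a connected compact manifold $X$ has a flat algebraic reduction $p:X\to V$ with $\R p_*\Oo_X=\Oo_V$. Then $T=\mathbb Lp^*\Lp(V)$ is saturated, and $\pi(k(x))$ is the structure sheaf of the fibre through $x$. In this case (\ref{ineq}) is an equality for $Z=X$.}
\end{rmk}

\begin{appendix}

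\section{Saturated triangulated subcategories}

In this appendix we prove the implication $(4)\Rightarrow(2)$ of Theorem \ref{ti}. Recall from \cite{bv} that an Ext-finite triangulated category is \emph{saturated} if every contravariant cohomological functor $H$ with $\sum_i\dim H(a[i])<\infty$ for all $a$ is representable. The converse of \cite[Prop.~A.2]{tv}, which compares the two notions of saturation, is left open there. We prove it for finitely generated subcategories of $\Lp(X)$, by a nilpotence argument in the style of \cite{th}.

\begin{prop}\label{psmooth}
Let $T\subset\Lp(X)$ be a thick dg-subcategory with a classical generator $G$. If $[T]$ is saturated, then so is $T$.
\end{prop}

\begin{pf}
The dg-algebra $B=\R\End(G)$ is proper, and we must show that it is smooth. Modules are right dg-modules, and tensor products are derived. If a $B$-module $M$ has finite dimensional cohomology, then $\Hom(-,M)$ is represented on perfect modules by some perfect $M'$, and the induced map $M'\to M$ is a quasi-isomorphism. So every such $M$ is perfect.

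Let $\theta:B\to J$ be the map to the cone of the multiplication $B\otimes B\to B$. Let $\theta_n:B\to J_n$ be its $n$-th tensor power over $B$, and let $\Delta_n$ be the fibre of $\theta_n$. Since $B$ is proper, $J$ and hence all $J_i$ are perfect as left modules. The bimodule $\Delta_n$ is an iterated extension of the $J_i\otimes_\C B$ for $i<n$, so it is perfect. It is therefore enough to show that $\theta_n=0$ for some $n$, for then $B$ is a summand of $\Delta_n$.

Let $R$ be a commutative $\C$-algebra, or a sheaf of such algebras. We call a $B\otimes R$-module $M$ \emph{nilpotent} if $\theta_n(M):M\to M\otimes_BJ_n$ is zero in the derived category for some $n$. Nilpotent modules form a thick subcategory. Indeed, let $M'\to M\to M''$ be a triangle with $\theta_a(M')=0$ and $\theta_b(M'')=0$. Then $\theta_a(M)$ factors through $M''$, and the naturality of $\theta_b$ gives $\theta_{a+b}(M)=0$. Free modules are nilpotent, hence so are perfect modules. Conversely, let $R$ be a ring and let $M$ be nilpotent and perfect over $R$. Then $M$ is a summand of $M\otimes_B\Delta_n$, so it is perfect over $B\otimes R$.

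In Steps 1 to 3 we show that, for a noetherian ring $R$, every $B\otimes R$-module $M$ which is perfect over $R$ is nilpotent.

\smallskip
\emph{Step 1: $R$ is a field.} We may take $B$ cofibrant and of countable dimension. By homotopy transfer we may then assume that $M$ itself is finite dimensional over $R$. Suppose that $\theta_n(M)\neq0$ for all $n$. The space $\Hom(M,M\otimes_BJ_n)$ is dual to
$$H^0\bigl(M\otimes_{B\otimes R}(M\otimes_BJ_n)^*\bigr),$$
where $*$ denotes the dual over $R$. Choose in this space a class $c_n$ whose pairing with $\theta_n(M)$ is $1$. The module $M$ and all the classes $c_n$ are defined over a countably generated $\C$-subalgebra $R_0\subset R$. Since $\C$ is uncountable and algebraically closed, there is a $\C$-algebra homomorphism $R_0\to\C$. Specializing, we obtain a finite dimensional $B$-module on which no $\theta_n$ vanishes. But this module is perfect, a contradiction.

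\smallskip
\emph{Step 2: $(R,\mathfrak m)$ is local and $H^*(M)$ has finite length.} Since $M\simeq M\otimes_R\widehat R$, we may assume that $R$ is complete, with a coefficient field $\kappa\supset\C$. By Step 1, $M$ is perfect over $B\otimes\kappa$. So $N=\R\Hom_{B\otimes\kappa}(M,M)$ has finite dimensional total cohomology over $\kappa$, and this cohomology is killed by a power of $\mathfrak m$. We have
$$\R\Hom_{B\otimes R}(M,M)\simeq\R\Hom_{R\otimes_\kappa R}(R,N).$$
Filtering $N$ by its truncations, we see that some $\mathfrak m^k$ kills $id_M$. Hence $M$ is a summand of its tensor product with the Koszul complex on a set of generators of $\mathfrak m^k$. This Koszul complex has cohomology of finite length. So $M$ lies in the thick subcategory generated by $M\otimes_R\kappa$, which is nilpotent by Step 1.

\smallskip
\emph{Step 3: $R$ is noetherian.} We use noetherian induction on $\Supp M\subset\Spec R$. Let $\p$ be a generic point of this support. By Step 2, for large $n$ the map $u:M'=M\otimes_B\Delta_n\to M$ becomes a split epimorphism at $\p$. The module $M'$ is perfect over $B\otimes R$ and is supported on $\Supp M$. As $\Hom(M',-)$ commutes with localization, there is $v\in\End(M')$ such that $uv=0$ and $v_\p$ is a unit of $R_\p$ times a projector onto the kernel of $u_\p$.

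Let $C$ be the cone of $v$. Extend $u$ to a map $C\to M$, and combine it with the composite $C\to M'[1]\to M[1]$. The resulting map $C\to M\oplus M[1]$ is an isomorphism at $\p$. Its cone is perfect over $R$ and has smaller support than $M$, so it is nilpotent. Since $C$ is perfect over $B\otimes R$, the module $M$ is nilpotent.

\smallskip
\emph{Step 4: the sheaf $G^\vee$.} Let $x\in X$. By Step 3 the stalk $G^\vee_x$ is perfect over $B\otimes\Oo_{X,x}$. By \cite[Lem.~2.10]{tova} it is induced from a perfect $B\otimes\Oo(U)$-module $M$, for some neighbourhood $U$ of $x$. Since $M$ is a compact object, the map $M\to G^\vee_x$ factors through $\R\Gamma(U',G^\vee)$ for a smaller neighbourhood $U'$. We obtain a $B$-linear morphism of perfect complexes
$$M\otimes_{\Oo(U)}\Oo_{U'}\longrightarrow G^\vee|_{U'} .$$
It is an isomorphism at $x$, hence near $x$. So $G^\vee$ is nilpotent near $x$.

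As $G$ has compact support, $X$ has a finite open cover on whose members $G^\vee$ is nilpotent. The \v Cech resolution expresses $G^\vee$ as an iterated cone of the extensions by zero of its restrictions to the intersections. So $\theta_n(G^\vee)=0$ for some $n$. We now apply $\R\Gamma(X,G\otimes-)$. This functor commutes with $-\otimes_BJ_n$, because $J_n$ is perfect as a left module. We conclude that $\theta_n=0$ as a morphism of bimodules.
\end{pf}

\section{A finitely generated subcategory on a Hopf surface}

In this last section we show that a subcategory of $\Lp(X)$ with a classical generator need not embed in the derived category of a smooth projective variety. The first proper dg-categories with no embedding in a saturated one were found by Efimov \cite{ef1}, by a different method.

Let $X$ be the quotient of $\C^2\setminus\{0\}$ by $(z,w)\mapsto(\alpha_1z,\alpha_2w)$, where $0<|\alpha_j|<1$. The coordinate axes give two elliptic curves $i_j:E_j=\C^\times/\alpha_j^{\mathbb Z}\hookrightarrow X$. We choose the $\alpha_j$ so that $E_1$ and $E_2$ are not isogenous, and we pick points $x_j\in E_j$.

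\begin{prop}\label{phopf}
The thick dg-subcategory $T\subset\Lp(X)$ generated by
$$\Oo_X\oplus\Oo_{E_1}\oplus\Oo_{E_2}\oplus k(x_1)\oplus k(x_2)$$
has no fully faithful functor to a saturated dg-category.
\end{prop}

\begin{pf}
For $t\in\C$ let $L_t$ be the flat line bundle on $X$ with monodromy $e^t$. Restriction to the two curves gives a holomorphic homomorphism
$$\rho:\C\longrightarrow A=\Pic^0(E_1)\times\Pic^0(E_2)$$
whose two components are surjective. The Zariski closure of its image is an abelian subvariety which maps onto both factors. Since the factors are not isogenous, $\rho(\C)$ is Zariski dense in $A$.

Suppose that $\Phi:T\to C$ is fully faithful, with $C$ saturated. The object $\Oo_{E_j}\oplus k(x_j)$ generates $\Lp(E_j)$, so $i_{j*}$ takes its values in $T$. Let $r_j:C\to\Lp(E_j)$ be the left adjoint of $\Phi i_{j*}$. Since $\Phi$ is fully faithful, $r_j\Phi\simeq\mathbb Li_j^*$.

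The object $c=\Phi(\Oo_X)$ has no negative self-extensions, and $\End(c)=\C$. Moreover $\Ext^1(c,c)=H^1(X,\Oo_X)$ has dimension one \cite[V.18]{bhpv}. By \cite[Thm.~4.8]{tv}, the \'etale sheaf of isomorphism classes of objects of $C$ with the first two properties is an algebraic space locally of finite type. Its tangent space at $c$ is $\Ext^1(c,c)$. So $c$ has an affine \'etale neighbourhood $(U,u)$ of dimension at most one which carries a universal family. Applying $r_j$ to this family gives an algebraic perfect complex on $E_j\times U$ whose fibre at $u$ is $\Oo_{E_j}$. After shrinking $U$, it is a line bundle of relative degree zero. We obtain an algebraic morphism $g:U\to A$.

Let $R_n=\C[t]/(t^n)$, and let $\mathcal L_n$ be the restriction of the family $L_t$ to $X\times\Spec R_n$. As a sheaf on $X$ it is an iterated extension of $\Oo_X$, so it is an $R_n$-module in $T$. By Lemma \ref{lbc} we have
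$$\R\Hom(a,\mathcal L_n)\ot_{R_n}\C\simeq\R\Hom(a,\Oo_X)\qquad\text{for all }a\in T .$$
The extension of $\Phi$ to dg-modules commutes with colimits, so $\Phi(\mathcal L_n)\ot_{R_n}\C\simeq c$. Thus $\Phi(\mathcal L_n)$ is a deformation of $c$ over $R_n$, and it is induced by a morphism $\Spec R_n\to U$. Since $r_j\Phi\simeq\mathbb Li_j^*$, the composite of this morphism with $g$ is the restriction of $\rho$.

Let $\Gamma\subset A$ be the scheme-theoretic image of $g$, which has dimension at most one. The closed analytic subspace $\rho^{-1}(\Gamma)$ of $\C$ contains $\Spec R_n$ for every $n$, so it is all of $\C$. This contradicts the Zariski density of $\rho(\C)$.
\end{pf}

\end{appendix}

\end{document}
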